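\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\p}{\mathfrak p}
\newcommand{\Vb}{\overline V_{\!\ell}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\numberwithin{equation}{section}

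\title{The reduced twisting representation and\\ the local factors of twisted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ and $C'$ be curves of genus $g\geq 2$ over a number field that are twists of each other. We show that the Tate module of $C'$ is a direct summand of the tensor product of the Tate module of $C$ with an Artin representation of dimension at most $84g-85$. Over every number field, this bound is attained for infinitely many $g$. When the Jacobian is geometrically isogenous to a power of an elliptic curve without complex multiplication, we find a necessary and sufficient condition for the local factors of $C'$ to be rational functions of those of $C$ on a Frobenius class. For genus~2 curves with $\Aut(C)\simeq D_8$ or $D_{12}$, we remove the hypotheses from a theorem of Fit\'e and Lario and show that the sign it leaves open cannot be recovered in this way. In the absence of complex multiplication, we compute the number of representative curves needed to determine the local factors of all twists: it is $1$, $2$, $3$ or infinite.
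\end{abstract}

\section{Introduction}

Let $C$ be a smooth, projective and geometrically connected curve of genus $g\geq 2$ over a number field $k$, and let $C'$ be a twist of $C$. Write $V_\ell(C)$ for the rational $\ell$-adic Tate module of the Jacobian $J(C)$, and put $\Vb(C)=V_\ell(C)\otimes\Qbar_\ell$. We study two questions. How small can an Artin representation $\theta$ be if it satisfies
\begin{equation}\label{eq:incl}
\Vb(C')\subseteq\theta\otimes\Vb(C)\,?
\end{equation}
And when can the local factor $L_\p(C'/k,T)$ be recovered from $L_\p(C/k,T)$ with the help of Artin representations? For a quadratic twist of an elliptic curve, one character settles both. Fit\'e and Lario \cite{FL13} gave partial answers in higher genus, and our purpose is to put their two main theorems in sharp form.

We keep their notation. Thus $G_F=\Gal(\Qbar/F)$, and $\End^0_F$ is the $\Q$-algebra of endomorphisms defined over $F$. The group $\Aut(C)$ consists of the automorphisms of $C$ over $\Qbar$, and $K/k$ is its field of definition. The field of definition of all the isomorphisms $\phi\colon C'\to C$ is $L/k$, and $\xi_\phi(\sigma)=\phi({}^\sigma\phi)^{-1}$ is the cocycle of $\phi$. The dihedral group of order $n$ is $D_n$, and $(a,b)$ is the class of a quaternion algebra in the Brauer group of $k$.

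\subsection{Artin representations relating twisted curves}

The twisting group $G_C=\Aut(C)\rtimes\Gal(K/k)$ acts on $\End^0_K(J(C))$ by $(\alpha,\sigma)\psi=\alpha\circ{}^\sigma\psi$. This is the \emph{twisting representation} $\theta_C$ of \cite{FL13}. Each $\phi$ gives a homomorphism
$$\lambda_\phi\colon\Gal(L/k)\to G_C\,,\qquad\lambda_\phi(\sigma)=(\xi_\phi(\sigma),\sigma|_K)\,.$$
By \cite[Theorem 1.1]{FL13}, one may take $\theta=\theta_C\circ\lambda_\phi$ in (\ref{eq:incl}), provided that $\End^0_K(J(C))=\End^0_L(J(C))$. For an arbitrary twist one may take $\Hom^0_L(J(C),J(C'))$, of dimension at most $2g^2$ \cite[Theorem 3.1]{Fit13}, or the regular representation of $\Gal(L/k)$, of dimension at most $|G_C|$ (see \cite{MRS07}).

Let $R_C$ be the $\Q$-span of $\Aut(C)$ in $\End^0_K(J(C))$, and let $Z_C$ be the center of this algebra. The subrepresentation $\vartheta_C$ of $\theta_C$ afforded by $R_C$ will be called the \emph{reduced twisting representation}. Put $\vartheta_\phi=\vartheta_C\circ\lambda_\phi$, so that $\vartheta_{\id}$ is the natural Galois action on $R_C$. Finally, let $d_\ell(C,C')$ be the least dimension of an Artin representation $\theta$ of $G_k$ over $\Qbar_\ell$ satisfying (\ref{eq:incl}).

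\begin{teo}\label{thm:main}
Let $k$ be any number field.
\begin{enumerate}[i)]
\item For every $C/k$ and every twist $\phi\colon C'\to C$, the $\Q_\ell[G_k]$-module $V_\ell(C')$ is a direct summand of $\vartheta_\phi\otimes V_\ell(C)$, and
\begin{equation}\label{eq:exact}
\vartheta_\phi\otimes_{Z_C}V_\ell(C)\simeq\vartheta_{\id}\otimes_{Z_C}V_\ell(C')\,.
\end{equation}
\item One has $d_\ell(C,C')\leq\dim\vartheta_C\leq 84g-85$.
\item Let $p\geq 11$ be a prime with $p\not\equiv\pm1\pmod 7$, and let $g=1+p^3(p^6-1)/168$. There exist a curve $C/k$ of genus $g$ and a twist $C'/k$ such that $d_\ell(C,C')=84g-85$ for every $\ell$.
\end{enumerate}
\end{teo}

Parts $i)$ and $ii)$ are elementary and are proved in Section~2. Part $iii)$ is proved in Section~3, by means of the automorphic description of the cohomology of certain Hurwitz curves. We do not find the exact maximum of $d_\ell$ in every genus, but it is always at least $2g$. A linear bound is special to curves: for twists of abelian varieties, $2g^2$ is optimal (see Remark~\ref{rem:lower}).

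\subsection{Applications}

To obtain converse statements, we must say what it means to determine a local factor. Let $C_1,\dots,C_r$ and $C'$ be twists of $C$. Let $F/k$ be any finite Galois extension over which all isomorphisms between these curves and $C$, and all endomorphisms of $J(C)$, are defined. For a conjugacy class $c$ of $\Gal(F/k)$, let $\mathcal P_c$ be the set of primes of good reduction for $J(C)$ that are unramified in $F$ and have Frobenius class $c$.

\begin{defi}\label{def:det}
The curves $C_1,\dots,C_r$ \emph{determine $C'$ on $c$} if each coefficient of $L_\p(C'/k,T)$ is given by a fixed complex rational function of $N\p$ and of the coefficients of the $L_\p(C_i/k,T)$, for all $\p\in\mathcal P_c$ outside a set of density zero. They \emph{determine $C'$} if, for some $F$, this holds on every class.
\end{defi}

The characteristic polynomial of a representation of $\Gal(F/k)$ is constant on $c$, and $F$ may be enlarged at will. So the definition allows the free use of any finite number of Artin representations. Let $e_c(C)$ be the largest integer $e$ such that $L_\p(C/k,T)\in\Z[T^e]$ for all but finitely many $\p\in\mathcal P_c$. In Section~4 we prove the following criterion, valid in any genus.

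\begin{teo}\label{thm:split}
Suppose that $J(C)$ is $\Qbar$-isogenous to $E^g$, where $E$ is an elliptic curve without complex multiplication (CM). Then $C_1,\dots,C_r$ determine $C'$ on $c$ if and only if
$$\gcd\bigl(e_c(C_1),\dots,e_c(C_r)\bigr)\quad\text{divides}\quad e_c(C')\,.$$
If this condition fails, then formulas as in Definition~\ref{def:det} cannot hold on any subset of $\mathcal P_c$ of positive upper density.
\end{teo}

In Section~5 we take $C$ of genus~2 with $\Aut(C)\simeq D_8$ (resp. $D_{12}$). By \cite[Propositions 2.1 and 2.2]{CQ07}, there is a unique $u\in k^*$ such that $C$ is a twist of
\begin{equation}\label{eq:models}
Y^2=X^5+X^3+uX\qquad(\text{resp. } Y^2=X^6+X^3+u)\,.
\end{equation}
The Jacobian is $\Qbar$-isogenous to the square of an elliptic curve $E$. Theorem~1.2 of \cite{FL13} concerns $k=\Q$, one particular representative $C_u$, an elliptic curve $E$ without CM, and twists for which $V_\ell(C')$ is a simple $\Q_\ell[G_K]$-module. At primes of residue degree~2 in $K$, it gives only the product $L_p(C'/\Q,T)L_p(C'/\Q,-T)$.

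For $\p$ unramified in $L$, let $f\in\{1,2,3,4,6\}$ be its residue degree in $K$. Put $\zeta_f=e^{2\pi i/f}$ and $t=2+\zeta_f+\zeta_f^{-1}$. Set $\varepsilon=1$ if $\Frob_\p$ fixes the elements of order~4 (resp.~6) of $\Aut(C)$, and $\varepsilon=-1$ if it inverts them. When $J(C)$ has good reduction at $\p$, write
$$L_\p(C/k,T)=1-aT+bT^2-aN\p\,T^3+N\p^2\,T^4\,.$$
Define $f'$, $t'$, $\varepsilon'$, $a'$, $b'$ in the same way for $C'$.

\begin{teo}\label{thm:genus2}
Let $C/k$ be any genus $2$ curve with $\Aut(C)\simeq D_8$ or $D_{12}$, let $\phi\colon C'\to C$ be any twist, and let $\p$ be unramified in $L$.
\begin{enumerate}[i)]
\item The local factor of $\vartheta_\phi\otimes V_\ell(C)$ is
$$L_\p(C/k,\vartheta_\phi,T)=L_\p(C'/k,T)^2\,L_\p(C'/k,\zeta_fT)\,L_\p(C'/k,\zeta_f^{-1}T)\,.$$
\item If $J(C)$ has good reduction at $\p$, and $h=\varepsilon b+(2-t)N\p$, then
$$b'=\varepsilon'\bigl(h+(t'-2)N\p\bigr)\,,\qquad a'^2=\varepsilon't'h\,,\qquad t\,a'=\Tr\vartheta_\phi(\Frob_\p)\,a\,.$$
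\item The curve $C$ fails to determine $C'$ on a class $c$ exactly when $f=2$, $f'\neq2$, and $c$ acts trivially on the center of $\End^0_{\Qbar}(J(C))$. The last condition is automatic if $E$ has no CM.
\end{enumerate}
\end{teo}

If $E$ has no CM, then $\vartheta_C=\theta_C$, so part $i)$ contains \cite[Theorem 1.2]{FL13}. Part $iii)$ says exactly when the sign of $a'$, left open there, is out of reach. One may still hope to recover it from a better representative, or from several. Let $n(C)$ be the least $r$ for which there are twists $C_1,\dots,C_r$ over $k$ that determine every twist of $C$ over $k$, with $n(C)=\infty$ if there is no such $r$.

\begin{teo}\label{thm:count}
Suppose that $E$ has no CM. If $u\in k^{*2}$, then $n(C)=1$. If $u\notin k^{*2}$, then
$$
n(C)=\begin{cases}
2&\text{if $\Aut(C)\simeq D_8$, $(u,-1)=1$ and $(u,2)=1$,}\\
3&\text{if $\Aut(C)\simeq D_8$, $(u,-1)=1$ and $(u,2)\neq1$,}\\
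\infty&\text{otherwise.}
\end{cases}
$$
When $n(C)$ is finite, the formulas of Theorem~\ref{thm:genus2} $ii)$, applied to $n(C)$ suitable representatives, give the local factor of any twist at all but finitely many primes.
\end{teo}

Sections~4 and~5 use a tensor decomposition of the Tate module that is not new. Fit\'e and Guitart \cite{FG22} construct it for all geometrically isotypic abelian varieties, and parts $i)$ and $ii)$ of Theorem~\ref{thm:genus2} are easy consequences of it. Formulas of the same kind as $ii)$ were obtained in \cite{FS14} and \cite{FLS18} for twists of squares and cubes of CM elliptic curves defined over the base field. The Galois actions on the groups $D_8$ and $D_{12}$ were classified by Cardona and Quer \cite{CQ07}. To our knowledge, Theorem~\ref{thm:main}~$iii)$, the criterion of Theorems~\ref{thm:split} and~\ref{thm:genus2}~$iii)$, and Theorem~\ref{thm:count} have no earlier counterpart.

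\section{The reduced twisting representation $\vartheta_C$}

Write $H=\Aut(C)$, $R=R_C$, $Z=Z_C$ and $V=V_\ell(C)$. Let $\varrho$ be the action of $G_k$ on $V$, so that $\varrho(\sigma)\psi={}^\sigma\psi\,\varrho(\sigma)$ for $\psi\in R$. Fix $\phi\colon C'\to C$ and put $\xi=\xi_\phi$. We always identify $V_\ell(C')$ with $V$, and $\Aut(C')$ with $H$, by means of $\phi$. The Galois actions attached to $C'$ then become
\begin{equation}\label{eq:transport}
v\mapsto\xi(\sigma)\varrho(\sigma)v\qquad\text{and}\qquad\alpha\mapsto\xi(\sigma)\,{}^\sigma\alpha\,\xi(\sigma)^{-1}\,.
\end{equation}

\begin{prop}\label{prop:summand}
The module $V_\ell(C')$ is a direct summand of $\vartheta_\phi\otimes V_\ell(C)$, and $\dim\vartheta_C\leq84g-85$.
\end{prop}

\begin{proof}
Define $\mu\colon R\otimes V\to V$ and $\iota\colon V\to R\otimes V$ by
$$\mu(\psi\otimes v)=\psi v\,,\qquad\iota(v)=\frac1{|H|}\sum_{\alpha\in H}\alpha\otimes\alpha^{-1}v\,.$$
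Then $\mu\iota=\id$. The identity $\xi(\sigma)\,{}^\sigma\psi\,\varrho(\sigma)v=\xi(\sigma)\varrho(\sigma)\psi v$ shows that $\mu$ is an equivariant map from $\vartheta_\phi\otimes V_\ell(C)$ to $V_\ell(C')$. The substitution $\beta=\xi(\sigma)\,{}^\sigma\alpha$ gives
$$\sum_{\alpha}\xi(\sigma)\,{}^\sigma\alpha\otimes\varrho(\sigma)\alpha^{-1}v=\sum_\beta\beta\otimes\beta^{-1}\xi(\sigma)\varrho(\sigma)v\,,$$
so $\iota$ is equivariant as well.

The algebra $R$ is a quotient of $\Q[H]$, and $|H|\leq84(g-1)$ by Hurwitz's theorem. If equality holds, then $C/H$ has genus~0, so $\sum_{\alpha\in H}\alpha$ is zero on $J(C)$. In either case $\dim R\leq84(g-1)-1$.
\end{proof}

The modules $\vartheta_\phi$, $\vartheta_{\id}$, $V_\ell(C)$ and $V_\ell(C')$ are all semilinear with respect to the same action $z\mapsto{}^\sigma z$ on $Z$. Hence $G_k$ acts diagonally on both sides of (\ref{eq:exact}).

\begin{prop}\label{prop:exact}
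The two sides of $(\ref{eq:exact})$ are isomorphic $\Q_\ell[G_k]$-modules.
\end{prop}

\begin{proof}
The algebra $R$ is semisimple. Let $\gamma=\sum a_i\otimes b_i\in R\otimes_ZR$ be its Goldman element, that is, the unique element such that $\sum a_ixb_i=\Trd_{R/Z}(x)$ for all $x\in R$. By \cite[(3.5) and (3.6)]{KMRT98}, applied to each simple factor,
$$\gamma^2=1\qquad\text{and}\qquad\gamma(a\otimes b)=(b\otimes a)\gamma\quad\text{for }a,b\in R\,.$$
The reduced trace commutes with ring automorphisms, so $\gamma$ is fixed by $G_k$. Therefore the action of $\gamma$ on $R\otimes_ZV$ commutes with the operator $S_\sigma(\psi\otimes v)={}^\sigma\psi\otimes\varrho(\sigma)v$.

Now $\sigma$ acts on the left-hand side of (\ref{eq:exact}) by $(\xi(\sigma)\otimes1)S_\sigma$, and on the right-hand side by $(1\otimes\xi(\sigma))S_\sigma$. The invertible operator $\gamma$ intertwines these two actions.
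\end{proof}

This proves parts $i)$ and $ii)$ of Theorem~\ref{thm:main}.

\begin{rem}
The same proof works with $\End^0_K(J(C))$ in place of $R$. If $J(C)$ is $K$-isogenous to $E^g$ with $E$ without CM, it gives
$$(\theta_C\circ\lambda_\phi)\otimes V_\ell(C)\simeq(\theta_C\circ\lambda_{\id})\otimes V_\ell(C')\,.$$
This extends \cite[Theorem 3.1]{FL13} beyond the cases (I) and (II) considered there, and needs no simplicity hypothesis.
\end{rem}

The next lemma is a standard use of Hilbert's irreducibility theorem.

\begin{lema}\label{lem:hilbert}
Suppose that $C/H\simeq\mathbb P^1_k$, and let $k'/K$ be a finite extension. There is a twist $\phi\colon C'\to C$ over $k$ such that $\xi_\phi(G_{k'})=H$.
\end{lema}

\begin{proof}
By Hilbert's theorem \cite[Chapter 3]{Ser92}, there is a point of $\mathbb P^1(k)$ whose fibre in $C$ is \'etale and irreducible over $k'$. Then $G_{k'}$ acts transitively on this fibre, and $H$ acts simply transitively on it. Choose a point $x$ of the fibre, and define $\xi(\sigma)\in H$ by $\xi(\sigma)({}^\sigma x)=x$ for $\sigma\in G_k$. One has $\xi(\sigma\tau)=\xi(\sigma)\,{}^\sigma\xi(\tau)$ and $\xi(G_{k'})=H$. By Galois descent, every cocycle is of the form $\xi_\phi$.
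\end{proof}

\section{The Hurwitz curve case}

\subsection{A lower bound for $d_\ell$}

Let $X/k$ be a curve of genus at least~2, and put $H=\Aut(X)$. Let $k_1/k$ be the field of definition of the endomorphisms of $J(X)$. The elements of $H$ are defined over $k_1$, since they act faithfully on $J(X)$. By Faltings' theorem \cite{Fal83}, every open subgroup of $G_{k_1}$ acts semisimply on $\Vb(X)$, with commutant $\End^0_{\Qbar}(J(X))\otimes\Qbar_\ell$. Hence, as a representation of $H\times G_{k_1}$,
$$\Vb(X)\simeq\bigoplus_UW_U\otimes U\,.$$
Here the $W_U$ are representations of $H$, and the $U$ are representations of $G_{k_1}$ that are irreducible and pairwise non-isomorphic on every open subgroup. We call $X$ \emph{uniform} if, for each $\ell$ and each $U$, the irreducible constituents of $W_U$ all have the same dimension.

\begin{prop}\label{prop:lower}
Suppose that $X$ is uniform and that $X/H\simeq\mathbb P^1_k$. There are twists $C$ and $C'$ of $X$ over $k$ such that, for every $\ell$,
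$$d_\ell(C,C')=\dim\vartheta_C=\sum_\rho(\dim\rho)^2\,,$$
where $\rho$ runs over the distinct irreducible representations of $H$ that occur in $\Vb(X)$.
\end{prop}

\begin{proof}
The second equality holds because $R_C\otimes\Qbar_\ell$ is the image of $\Qbar_\ell[H]$ in $\End(\Vb(X))$. By Proposition~\ref{prop:summand}, it remains to bound $d_\ell$ from below.

Apply Lemma~\ref{lem:hilbert} with $k'=k_1$ to obtain a twist $C$ with cocycle $\xi$. Apply it again, with $k'$ the field cut out by $\xi|_{G_{k_1}}$, to obtain $C'$ with cocycle $\xi'$. Then $(\xi,\xi')\colon G_{k_1}\to H\times H$ is a surjective homomorphism.

Let $\theta$ satisfy (\ref{eq:incl}). Choose an open normal subgroup $N$ of $G_{k_1}$ on which $\theta$, $\xi$ and $\xi'$ are trivial. Applying $\Hom_N(U,-)$ to (\ref{eq:incl}), we get an inclusion of representations of $G_{k_1}/N$
\begin{equation}\label{eq:mult}
W_U\circ\xi'\subseteq\theta\otimes(W_U\circ\xi)\,.
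\end{equation}
Given $\rho$, choose $U$ with $\rho\subseteq W_U$. By (\ref{eq:mult}), there is an irreducible $\tau\subseteq W_U$ for which there exists a nonzero equivariant map
$$(\rho\circ\xi')\otimes(\tau\circ\xi)^*\longrightarrow\theta\,.$$
Since $(\xi,\xi')$ is surjective, the source is irreducible, and distinct $\rho$ give non-isomorphic sources. Since $X$ is uniform, the source has dimension $(\dim\rho)^2$. Thus $\dim\theta\geq\sum_\rho(\dim\rho)^2$.
\end{proof}

\begin{rem}\label{rem:lower}
The inclusion $(\ref{eq:mult})$ holds for any two cocycles. Take for $C$ and $C'$ the curves $y^2=x^{2g+1}+1$ and $y^2=ax^{2g+1}+1$, where $a\in k$ is such that $x^{2g+1}-a$ is irreducible over $k_1$. Then $\xi=1$ and $\xi'(G_{k_1})=\mu_{2g+1}$. All the nontrivial characters of $\mu_{2g+1}$ occur in $\Vb(C)$, so $d_\ell(C,C')\geq2g$.

The argument also applies to an abelian variety with a finite group $H$ of automorphisms. Take the $g$-th power of $y^2=x^3-x$ and $H=\mu_4^g\rtimes S_g$, over a number field that contains $i$ and has a Galois extension with group $H\times H$. There are two modules $W_U$, which are irreducible, non-isomorphic and of dimension $g$. So the bound $2g^2$ is attained for abelian varieties.
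\end{rem}

\subsection{The curves with group $\PSL_2(\F_{p^3})$}

Let $F_0=\Q(\cos(2\pi/7))$, a field of narrow class number one. Let $B$ be the quaternion algebra over $F_0$ ramified at exactly two real places and at no finite place, and let $\mathcal O$ be a maximal order. The group $\mathcal O^1/\{\pm1\}$ of units of reduced norm~1 modulo sign is the $(2,3,7)$ triangle group $\Delta$ (see \cite{Shi67} and \cite[\S4.4]{Elk99}).

Let $p$ be as in Theorem~\ref{thm:main} $iii)$. It is inert in $F_0$, with residue field of order $q=p^3$. Reduction modulo $p$ maps $\Delta$ onto $H=\PSL_2(\F_q)$. The quotient $X$ of the upper half-plane $\mathcal H$ by the kernel is Macbeath's Hurwitz curve \cite{Mac69}. It has $\Aut(X)=H$ and genus $g=1+|H|/84=1+q(q^2-1)/168$.

The curve $X$ has a model over $\Q$ \cite{Str00}, which we fix and regard over $k$. The quotient $X/H$ has genus~0, with three branch points of distinct orders $2$, $3$, $7$. These points are therefore rational, and $X/H\simeq\mathbb P^1_k$.

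We use two facts from the character table of $H$. Its nontrivial irreducible representations have dimension $q-1$, $q$, $q+1$ or $q_0$, where $q_0$ is the odd one of the two numbers $(q\pm1)/2$. Their characters have absolute value at most~2 at nontrivial elements of order prime to $p$.

\begin{lema}\label{lem:all}
The irreducible representations of $H$ that occur in $\Vb(X)$ are exactly the nontrivial ones.
\end{lema}

\begin{proof}
The trivial representation does not occur, because $X/H$ has genus~0. Let $\rho$ be nontrivial, of dimension $d$, and let $x_2,x_3,x_7\in H$ be the local monodromies. The equivariant Riemann--Hurwitz formula says that the multiplicity of $\rho$ is $d-\sum_j\dim\rho^{x_j}$. The bound on character values gives $\dim\rho^{x_j}\leq(d+2(j-1))/j$. So the multiplicity is at least $(d-170)/42$, which is positive since $d\geq(11^3-1)/2$.
\end{proof}

To show that $X$ is uniform, we view it inside a Shimura curve. Let $\widehat B$ be the ring of finite ad\`eles of $B$, and let $\mathcal K$ be the kernel of $\widehat{\mathcal O}^*\to\GL_2(\F_q)$. Let $S/F_0$ be the Shimura curve with
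$$S(\CC)=B^*_+\backslash(\mathcal H\times\widehat B^*/\mathcal K)\,,$$
where $B^*_+$ is the group of elements of totally positive reduced norm. The group $\GL_2(\F_q)$ acts on $S$.

Totally positive units of $F_0$ are squares. So an element of $B^*_+\cap\mathcal K$ is a scalar times an element of $\mathcal O^1$ congruent to $\pm1$ modulo $p$. It follows that the image of $\mathcal H\times\{1\}$ is a connected component isomorphic to $X$. By strong approximation, $\SL_2(\F_q)$ preserves this component and acts on it through $H$. The isomorphism with $X$ is defined over a number field, since $g\geq2$.

Fix an isomorphism $\Qbar_\ell\simeq\CC$. By \cite[\S2]{Car86}, there is an isomorphism of representations of $\GL_2(\F_q)\times G_{F_0}$
\begin{equation}\label{eq:carayol}
H^1(S_{\Qbar},\Qbar_\ell)(1)\simeq\bigoplus_\pi\pi^{\mathcal K}\otimes r_\pi\,.
\end{equation}
Here $\pi$ runs over the infinite-dimensional automorphic representations of $B^*$ of parallel weight~2 whose finite part has a nonzero space $\pi^{\mathcal K}$ of invariants, and $r_\pi$ is the associated 2-dimensional Galois representation. For a small enough open normal subgroup $N$ of $G_\Q$, contained in $G_{k_1}\cap G_{F_0}$, the module $\Vb(X)$ is a direct summand of (\ref{eq:carayol}) as a representation of $\SL_2(\F_q)\times N$. We need the following known facts.
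\begin{enumerate}[(a)]
\item The representation $r_\pi$ is irreducible (Ribet; see \cite[Proposition 3.1]{Tay95}). Its determinant is the cyclotomic character times a character of finite order.
\item If $r_{\pi'}\simeq r_\pi\otimes\chi$ with $\chi$ of finite order, then $\pi'\simeq\pi\otimes\eta$ for a Hecke character $\eta$ of the same order as $\chi$. This follows from the Eichler--Shimura relation at almost all primes, the Jacquet--Langlands correspondence and strong multiplicity one.
\item The space $\pi^{\mathcal K}$ is the space of $\mathcal K_p$-invariants of the local component $\pi_p$, and has dimension at most $q+1$. Indeed, $\pi_p$ is either a subquotient of a principal series, whose invariants have dimension at most $|\mathbb P^1(\F_q)|$, or a supercuspidal representation of level zero, whose invariants have dimension $q-1$ (see \cite{BH06}).
\end{enumerate}

The idea of comparing modular Galois representations on open subgroups through character twists is due to Ribet \cite{Rib80}. Decompositions such as (\ref{eq:carayol}) were applied to twists of Shimura varieties by Virdol \cite{Vir10}.

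\begin{prop}\label{prop:uniform}
The curve $X$ is uniform.
\end{prop}

\begin{proof}
Fix $U$. By Lemma~\ref{lem:all}, the constituents of $W_U$ are nontrivial. If they all have dimension $q_0$, there is nothing to prove. So let $\rho$ and $\tau$ be constituents with $\dim\rho\geq q-1$. We show that $\tau\simeq\rho$.

Choose $\pi$ and $\pi'$ such that $\rho\otimes U$ occurs in $\pi^{\mathcal K}\otimes r_\pi$ and $\tau\otimes U$ occurs in $(\pi')^{\mathcal K}\otimes r_{\pi'}$. By (c), a complement of $\rho$ in $\pi^{\mathcal K}$ has dimension at most~2. Nontrivial representations of $\SL_2(\F_q)$ have dimension at least $(q-1)/2$, so
\begin{equation}\label{eq:type}
\pi^{\mathcal K}|_{\SL_2(\F_q)}\simeq\rho\oplus(\text{a trivial representation, possibly zero})\,.
\end{equation}

We first claim that $\pi\not\simeq\pi\otimes\eta$ for every Hecke character $\eta$ of order~2. Suppose otherwise. At each finite place other than $p$, the local component of $\pi$ is an unramified principal series, so $\eta$ is unramified there. As $F_0$ has narrow class number one, $\eta$ ramifies at $p$. It therefore induces the quadratic character $\eta_0$ of $\F_q^*$, and $\pi^{\mathcal K}\simeq\pi^{\mathcal K}\otimes(\eta_0\circ\det)$. By (\ref{eq:type}), the subspace $\rho$ is stable under $\GL_2(\F_q)$ and under this isomorphism. By Schur's lemma for $\SL_2(\F_q)$, the isomorphism is a scalar on $\rho$. This forces $\eta_0=1$, a contradiction.

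Next, $r_\pi|_N$ is irreducible. If it were not, then by (a) and Clifford theory it would be a sum of two characters. If these were distinct, $r_\pi$ would be induced from a subgroup of index~2. It would then be isomorphic to a nontrivial quadratic twist of itself, contradicting (b) and the claim. If they were equal, we would have a character that occurs in the Tate module of an abelian variety and whose square is the cyclotomic character on an open subgroup. This is impossible, since Hodge--Tate weights are integers.

Thus $U|_N\simeq r_\pi|_N$ has dimension~2, and so $r_{\pi'}|_N\simeq r_\pi|_N$. The finite group $G_{F_0}/N$ acts on the line $\Hom_N(r_\pi,r_{\pi'})$ by a character $\chi$, and $r_{\pi'}\simeq r_\pi\otimes\chi$. By (b), $\pi'\simeq\pi\otimes\eta$ for some $\eta$. The central characters of $\pi_p$ and $\pi'_p$ are trivial on the principal units, hence so is $\eta_p^2$. As $p$ is odd, so is $\eta_p$. Consequently $\pi^{\mathcal K}$ and $(\pi')^{\mathcal K}$ have isomorphic restrictions to $\SL_2(\F_q)$. Since $\tau$ is nontrivial, (\ref{eq:type}) gives $\tau\simeq\rho$.
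\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:uniform}, together with Lemma~\ref{lem:all}, provide twists $C$ and $C'$ of $X$ over $k$ such that
$$d_\ell(C,C')=\sum_{\rho\neq1}(\dim\rho)^2=|H|-1=84g-85\,.$$
This completes the proof of Theorem~\ref{thm:main}.

\section{The completely split Jacobian case}

In this section $J(C)$ is $\Qbar$-isogenous to $E^g$, with $E$ without CM. Let $F$ and $c$ be as in Definition~\ref{def:det}, so that $\End^0_F(J(C))\simeq\M_g(\Q)$. Fix $\sigma\in G_k$ with image in $c$, and an isomorphism $\Qbar_\ell\simeq\CC$. We need the tensor decomposition of \cite{FG22} only on the coset $\sigma G_F$, where it has a short proof.

\begin{lema}\label{lem:tensor}
One can write $V_\ell(C)=\Q_\ell^g\otimes M$, with $\dim M=2$, and find $w\in\GL_g(\Q)$ such that:
\begin{enumerate}[i)]
\item Each $\tau\in\sigma G_F$ acts on $V_\ell(C)$ as $w\otimes m(\tau)$ for some $m(\tau)\in\GL(M)$, and on $V_\ell(C')$ as $w'\otimes m(\tau)$, where $w'=\xi_\phi(\sigma)w$.
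\item On $\sigma G_F$, the cyclotomic character is a constant multiple of $\det m$.
\item A nonzero symmetric polynomial in the two eigenvalues of $m(\tau)$ vanishes only on a subset of $\sigma G_F$ of Haar measure zero.
\end{enumerate}
\end{lema}

\begin{proof}
As a module over $\M_g(\Q_\ell)$, the space $V_\ell(C)$ has the form $\Q_\ell^g\otimes M$. By the Skolem--Noether theorem, $\sigma$ acts on $\M_g(\Q)$ as conjugation by some $w$. For $\tau\in\sigma G_F$, the operator $(w^{-1}\otimes1)\varrho(\tau)$ commutes with $\M_g(\Q)$, so it has the form $1\otimes m(\tau)$. Together with (\ref{eq:transport}), this gives $i)$.

Likewise, $G_F$ acts through $\GL(M)$, and $M\simeq V_\ell(E)$ on an open subgroup. By Serre's theorem \cite[Chapter IV]{Ser68}, the image of this subgroup is open in $\GL(M)$. Hence $m(\sigma G_F)$ is a coset of a compact open subgroup, and $iii)$ follows. On the open subgroup just mentioned, $1\otimes m$ multiplies the Weil pairing of $J(C)$ by $\det m$. By Zariski density the same holds for all $m\in\GL(M)$. So the cyclotomic character equals the determinant of $M$ on $G_F$, which gives $ii)$.
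\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $w_i$ and $w'$ be the matrices attached to $C_i$ and $C'$ by the lemma. For indeterminates $x$ and $y$, put
$$P_i(T)=\det(1-w_iT)\,,\qquad\Lambda_i(T)=P_i(xT)P_i(yT)\,,$$
and define $P'$ and $\Lambda'$ similarly. For $\p\in\mathcal P_c$ not dividing $\ell$, choose a Frobenius element in $\sigma G_F$, and let $x_\p,y_\p$ be the eigenvalues of $m(\Frob_\p)$. The local factors of $C_i$ and $C'$ at $\p$ are the values of $\Lambda_i$ and $\Lambda'$ at $(x_\p,y_\p)$. Moreover, $N\p$ is a constant multiple of $x_\p y_\p$.

A nonzero symmetric polynomial vanishes at $(x_\p,y_\p)$ only for a set of primes of density zero. Indeed, its zero set in $\sigma G_F$ is closed, has measure zero and has finitely many $G_k$-conjugates, so the Chebotarev density theorem applies to their union. We draw two consequences.

First, $e_c(C_i)$ is the largest $e$ such that $\Lambda_i$ is a polynomial in $T^e$. Setting $y=0$, we see that it is also the largest $e$ such that $P_i\in\CC[T^e]$. The same holds for $C'$.

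Second, let $\mathcal F\subseteq\CC(x,y)$ be the field generated over $\CC$ by $xy$ and the coefficients of the $\Lambda_i$. If $\Lambda'\in\mathcal F[T]$, then the $C_i$ determine $C'$ on $c$, because the denominators involved vanish only on a set of density zero. Conversely, rational formulas valid on a set of positive upper density are identities in $\CC(x,y)$, and so they imply that $\Lambda'\in\mathcal F[T]$.

It remains to decide when $\Lambda'\in\mathcal F[T]$. The reciprocal roots of $\Lambda_i$ are the elements $\omega x$ and $\omega y$, with $\omega$ an eigenvalue of $w_i$. So $\CC(x,y)$ is the splitting field of $\Lambda_1$ over $\mathcal F$. An element of its Galois group permutes the roots of $\Lambda_1$ and fixes $xy$. Up to the interchange of $x$ and $y$, which fixes all our polynomials, it therefore has the form
$$s_\zeta\colon(x,y)\mapsto(\zeta x,\zeta^{-1}y)\,,\qquad\zeta\in\CC^*\,.$$
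Setting $y=0$ again shows that $s_\zeta$ fixes $\Lambda_i$ if and only if $P_i(\zeta T)=P_i(T)$, that is, if and only if $\zeta^{e_c(C_i)}=1$. Hence $\Gal(\CC(x,y)/\mathcal F)$ is generated by the interchange and by the $s_\zeta$ with $\zeta^e=1$, where $e=\gcd_ie_c(C_i)$. By the same computation, this group fixes $\Lambda'$ if and only if $e$ divides $e_c(C')$.
\end{proof}

Note that this proof uses only the conclusions of Lemma~\ref{lem:tensor}.

\section{The genus $2$ case}

From now on $C/k$ has genus~2 and $H=\Aut(C)\simeq D_{2n}$, with $n=4$ or $6$. The action on the tangent space of $J(C)$ at the origin identifies $H$ with a $G_k$-stable subgroup of $\GL_2(\Qbar)$. The group $D_{2n}$ has only one faithful representation of dimension~2, and it is absolutely irreducible and defined over $\Q$. So $H_1(C(\CC),\Q)$ is the sum of two copies of it. Therefore $R_C\simeq\M_2(\Q)$ and $Z_C=\Q$, and $J(C)$ is $\Qbar$-isogenous to $E^2$.

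Write $H=\langle r,s\rangle$, with $r$ of order $n$ and $s$ a non-central involution. The automorphisms of $H$ are given by $r\mapsto r^{\pm1}$, $s\mapsto r^js$. Those that invert $r$ have order~2, and those that fix $r$ have order $n/\gcd(n,j)$. An automorphism is inner if $j$ is even. If $j$ is odd, it interchanges the two conjugacy classes of non-central involutions.

\begin{lema}\label{lem:outer}
An element of $G_k$ acts on $\Aut(C)$ by an inner automorphism if and only if it fixes $\sqrt u$.
\end{lema}

\begin{proof}
By (\ref{eq:transport}), we may assume that $C$ is the curve (\ref{eq:models}). Its non-central involutions are the maps $(X,Y)\mapsto(x_0/X,\,y_0Y/X^3)$, subject to the following conditions. For $D_8$ one has $x_0^2=u$ and $y_0^2=x_0^3$, and the conjugacy class is given by $x_0=\pm\sqrt u$. For $D_{12}$ one has $x_0^3=y_0^2=u$, and the class is given by $y_0=\pm\sqrt u$.
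\end{proof}

The next lemma, and the matrices used in \S5.1, can be extracted from the classification in \cite[\S\S3--4]{CQ07}. We give direct proofs.

\begin{lema}\label{lem:realize}
Let $A\subseteq\GL_2(\Qbar)$ be a $G_k$-stable subgroup isomorphic to $H$. Suppose that the elements of $G_k$ acting on $A$ by inner automorphisms are exactly those that fix $\sqrt u$. Then $A\simeq\Aut(C')$ as $G_k$-groups for some twist $C'$ of $C$.
\end{lema}

\begin{proof}
Choose $P\in\GL_2(\Qbar)$ with $PAP^{-1}=H$, and put $\xi(\sigma)=P({}^\sigma P)^{-1}$. Conjugation by $P$ carries the action of $\sigma$ on $A$ to the action $\alpha\mapsto\xi(\sigma)\,{}^\sigma\alpha\,\xi(\sigma)^{-1}$ on $H$. By the hypothesis and Lemma~\ref{lem:outer}, conjugation by $\xi(\sigma)$ is an inner automorphism of $H$. By Schur's lemma, $\xi(\sigma)\in z(\sigma)H$ for a scalar $z(\sigma)$, which is unique up to sign.

The map $z^2$ is a cocycle with values in $\Qbar^*$. By Hilbert's Theorem~90, $z(\sigma)^2=\nu^2/{}^\sigma\nu^2$ for some $\nu\in\Qbar^*$. After replacing $P$ by $P/\nu$, the cocycle $\xi$ takes values in $H$. By (\ref{eq:transport}), the corresponding twist has the required property.
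\end{proof}

\begin{lema}\label{lem:cover}
Suppose that $E$ has no CM. The twists $C_1,\dots,C_r$ determine every twist of $C$ if and only if no element of $G_k$ acts with order~$2$ on all the groups $\Aut(C_i)$.
\end{lema}

\begin{proof}
In the notation of Section~4, the element $\sigma$ acts on $\Aut(C_i)$, which spans $\M_2(\Q)$, as conjugation by $w_i$. This action has order~2 if and only if $\Tr w_i=0$. In that case $e_c(C_i)=2$, and otherwise $e_c(C_i)=1$. So the condition is sufficient by Theorem~\ref{thm:split}.

Conversely, suppose that $\sigma$ acts with order~2 on every $\Aut(C_i)$. Let $k'/K$ be a finite extension over which all these groups are defined. The curve $C/H$ is a quotient of $\mathbb P^1_k$, hence is isomorphic to $\mathbb P^1_k$. Lemma~\ref{lem:hilbert} gives a twist $C'$ with $\xi_\phi(G_{k'})=H$.

The elements $\tau\sigma$, for $\tau\in G_{k'}$, act with order~2 on every $\Aut(C_i)$. Since $\xi_\phi(\tau\sigma)=\xi_\phi(\tau)\xi_\phi(\sigma)$, their actions on $\Aut(C')$ fill a coset of the group of inner automorphisms. Each of the two cosets contains an element of order $1$ or $n$. By Theorem~\ref{thm:split}, whatever $F$ is, the $C_i$ do not determine $C'$ on the class of the corresponding $\tau\sigma$.
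\end{proof}

We now prove Theorem~\ref{thm:count}, so $E$ has no CM until \S5.3. If $u\in k^{*2}$, apply Lemma~\ref{lem:realize} to a copy of $D_{2n}$ in $\GL_2(\Q)$. We obtain a twist with trivial Galois action on its automorphisms, and $n(C)=1$ by Lemma~\ref{lem:cover}.

In \S5.1 and \S5.2 we assume that $u\notin k^{*2}$. Put $k_u=k(\sqrt u)$, and write $\beta\mapsto\bar\beta$ and $N\beta$ for the conjugation and the norm of $k_u/k$.

\subsection{$\Aut(C)\simeq D_8$}

Call $\beta\in k_u^*$ \emph{admissible} if there is $S\in\M_2(k_u)$ with $S^2=\beta$ and $S\bar S=-\bar SS$. In this case the anticommuting involutions $S/\sqrt\beta$ and $\bar S/\sqrt{\bar\beta}$ generate a group satisfying the hypotheses of Lemma~\ref{lem:realize}. We say that a twist has \emph{type $\beta$} if its automorphism group is $G_k$-isomorphic to this one. Thus every admissible $\beta$ is the type of some twist.

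\begin{lema}\label{lem:types}
\begin{enumerate}[i)]
\item Every twist $C'$ has type $\beta$ for some admissible $\beta$.
\item Let $C'$ have type $\beta$. An element $\sigma\in G_{k_u}$ acts on $\Aut(C')$ trivially if it fixes $\sqrt\beta$ and $\sqrt{\bar\beta}$, and with order~$2$ otherwise. An element $\sigma\notin G_{k_u}$ acts with order~$2$ if it fixes $\sqrt{N\beta}$, and with order~$4$ otherwise.
\item For every $z\in k$, the element $2(1+z\sqrt u)$ is admissible.
\item A square of $k_u^*$ is admissible if and only if $(u,2)=1$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $U\in\Aut(C')\subseteq\GL_2(\Qbar)$ be a non-central involution. Its conjugacy class $\{\pm U\}$ is stable under $G_{k_u}$, so $S=\sqrt\beta\,U$ lies in $\M_2(k_u)$ for some $\beta\in k_u^*$. The matrix $\bar S$ is a multiple of an involution in the other class, and hence anticommutes with $S$. This proves $i)$.

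The first assertion of $ii)$ is clear. If $\sigma\notin G_{k_u}$, then ${}^\sigma(S\bar S)=-S\bar S$. So $\sigma$ inverts the element $S\bar S/\sqrt{N\beta}$ of order~4 exactly when it fixes $\sqrt{N\beta}$. As $\sigma$ acts by an outer automorphism, the second assertion follows.

Write $S=x+\sqrt u\,y$ with $x,y\in\M_2(k)$. Then $S\bar S=-\bar SS$ means that $x^2=uy^2$, and in this case $S^2=2x^2+\sqrt u\,(xy+yx)$. For $iii)$, take
$$x=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\,,\qquad y=\begin{pmatrix}z&1\\u^{-1}-z^2&-z\end{pmatrix}\,.$$
For $iv)$, we may scale $S$ and assume that $\beta=1$. The conditions become $x^2=1/2$, $y^2=1/(2u)$ and $xy=-yx$. They can be met in $\M_2(k)$ if and only if $(2,2u)=1$, and $(2,2u)=(2,u)$.
\end{proof}

\begin{prop}
If $(u,-1)\neq1$, then $n(C)=\infty$. If $(u,-1)=1$, then $n(C)=2$ when $(u,2)=1$, and $n(C)=3$ when $(u,2)\neq1$.
\end{prop}

\begin{proof}
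We use Lemmas~\ref{lem:cover} and~\ref{lem:types} throughout. Suppose that twists of types $\beta_1,\dots,\beta_r$ determine every twist. Then any $\sigma$ that fixes all the $\sqrt{N\beta_i}$ must fix $\sqrt u$. By Kummer theory, $u$ is a square times a product of some of the $N\beta_i$. So $u$ is a norm from $k_u$, and $(u,-1)=(u,u)=1$.

Moreover, $G_{k_u}$ is the union of the $r$ subgroups that fix $\sqrt{\beta_i}$ and $\sqrt{\bar\beta_i}$. A group is never the union of two proper subgroups. So if $r\leq2$, some $\beta_i$ is a square, and $(u,2)=1$. For this $i$ the norm $N\beta_i$ is a square in $k$, so every $\sigma\notin G_{k_u}$ acts with order~2 on $\Aut(C_i)$. Thus $r=1$ is impossible. This proves all the lower bounds.

Now assume that $(u,-1)=1$. Write $u^{-1}=z_1^2+z_2^2$ with $z_1,z_2\in k^*$, and consider the admissible elements
$$\beta_0=2\,,\qquad\beta_1=2(1+z_1\sqrt u)\,,\qquad\beta_2=2(1+z_2\sqrt u)\,.$$
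They satisfy
$$N\beta_1=4uz_2^2\,,\qquad N\beta_2=4uz_1^2\,,\qquad\beta_0\beta_1\beta_2=4\bigl(1+(z_1+z_2)\sqrt u\bigr)^2\,.$$
By the first identity, every $\sigma\notin G_{k_u}$ acts with order~4 on the automorphism group of a twist of type $\beta_1$. By the third, every $\sigma\in G_{k_u}$ fixes some $\sqrt{\beta_i}$. It then fixes $\sqrt{\bar\beta_i}$ too, because $N\beta_i$ is a square in $k_u$. So three twists of types $\beta_0$, $\beta_1$, $\beta_2$ determine every twist. If also $(u,2)=1$, then two twists of types $1$ and $\beta_1$ suffice.
\end{proof}

All four values occur over $\Q$. For $u=1$, $2$, $5$, $3$, the curve $Y^2=X^5+X^3+uX$ has $n(C)=1$, $2$, $3$, $\infty$, respectively. None of these $u$ is among the CM values listed in \cite[Remark 4.1]{FL13}.

\subsection{$\Aut(C)\simeq D_{12}$}

\begin{prop}
If $u\notin k^{*2}$, then $n(C)=\infty$.
\end{prop}

\begin{proof}
Given twists $C_1,\dots,C_r$, let $F/k$ be a finite Galois extension containing $k_u$ over which all their automorphisms are defined. Take an element of $\Gal(F/k)$ that moves $\sqrt u$. A suitable odd power $\sigma$ of it has 2-power order and still moves $\sqrt u$. By Lemma~\ref{lem:outer}, $\sigma$ acts nontrivially on each $\Aut(C_i)$. Since $D_{12}$ has no automorphism of order~4, it acts with order~2 on each of them. Now apply Lemma~\ref{lem:cover}.
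\end{proof}

\subsection{Local factors of twisted genus $2$ curves}

We finish with the proof of Theorem~\ref{thm:genus2}, in which $E$ may have CM. Choose $\ell$ not divisible by $\p$, and let $\sigma=\Frob_\p$. Apply the argument of Lemma~\ref{lem:tensor}~$i)$ to the algebra $R_C\simeq\M_2(\Q)$. It gives $V_\ell(C)=\Q_\ell^2\otimes M$, with $\sigma$ acting on $V_\ell(C)$ as $w\otimes m$ and on $V_\ell(C')$ as $w'\otimes m$. Here $w$ and $w'=\xi_\phi(\sigma)w$ normalize $H$, and have orders $f$ and $f'$ in $\PGL_2(\Q)$. Moreover,
$$\vartheta_{\id}(\sigma)\psi=w\psi w^{-1}\,,\qquad\vartheta_\phi(\sigma)\psi=w'\psi w^{-1}\,.$$
Thus $\vartheta_{\id}(\sigma)$ has eigenvalues $1,1,\zeta_f,\zeta_f^{-1}$. Since $Z_C=\Q$, and since $\vartheta_{\id}$ and $\vartheta_\phi$ are unramified at $\p$, part $i)$ follows by taking inertia invariants in (\ref{eq:exact}).

For $ii)$, note first that
$$t=\Tr w\,\Tr w^{-1}=\frac{(\Tr w)^2}{\det w}\,,\qquad\Tr\vartheta_\phi(\sigma)=\Tr w'\,\Tr w^{-1}\,.$$
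As $a=\Tr w\,\Tr m$ and $a'=\Tr w'\,\Tr m$, we get $ta'=\Tr\vartheta_\phi(\sigma)\,a$.

Up to scalars, $\Q_\ell^2$ carries a unique $H$-invariant bilinear form, and it is symmetric. The Weil pairing is $H$-invariant, so it is the tensor product of this form and an alternating form on $M$. Since $w$ normalizes $H$, it is a similitude of the symmetric form. It is proper if it commutes with the rotations, and improper if it inverts them, so its multiplier is $\varepsilon\det w$. Hence $N\p=\varepsilon\det w\det m$. Put $\mu=(\Tr m)^2/\det m$. Then $a^2=\varepsilon t\mu N\p$, and
$$b=(\Tr w)^2\det m+(\Tr m)^2\det w-2\det w\det m=\varepsilon(t+\mu-2)N\p\,.$$
So $h=\mu N\p$. The same two identities hold for $C'$, with the same $\mu$, and $ii)$ follows.

We turn to $iii)$. If $f\neq2$, then $t\neq0$, and if $f'=2$, then $a'=0$. In both cases $C$ determines $C'$ on $c$, by $ii)$. Suppose next that $E$ has CM by $\kappa=\Q(\sqrt d)$, and that $c$ acts nontrivially on the center $\kappa$ of $\End^0_{\Qbar}(J(C))$. Then $m$ anticommutes with the action of $\sqrt d$ on $M$. So $\Tr m=0$ and $a'=0$, and again $C$ determines $C'$ on $c$.

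In the remaining case, the conclusions of Lemma~\ref{lem:tensor} hold. Only its part $iii)$ needs comment, and only when $E$ has CM. In that case $m(\sigma G_F)$ is a coset of a compact open subgroup of the maximal torus $(\kappa\otimes\Q_\ell)^*$ of $\GL(M)$, by the theory of complex multiplication \cite[\S4.5]{Ser72}. A nonzero polynomial in the two eigenvalues vanishes only on a null subset of such a coset. So the criterion of Theorem~\ref{thm:split} applies. Since $\Tr w=0$ and $\Tr w'\neq0$, we have $e_c(C)=2$ and $e_c(C')=1$, and $C$ does not determine $C'$ on $c$. This proves Theorem~\ref{thm:genus2}.

The last assertion of Theorem~\ref{thm:count} follows. By Lemma~\ref{lem:cover}, at each unramified prime one of the $n(C)$ representatives has $f\neq2$, and the formulas of Theorem~\ref{thm:genus2}~$ii)$ then give both $a'$ and $b'$.

Observe that the representatives $C_u$ of \cite{FL13} have $K=\Q(\sqrt u,\sqrt2)$ or $\Q(\sqrt u,\sqrt3)$. So, in the absence of CM, $C_u$ never determines all of its twists, and another single representative does so exactly when $u$ is a square. When $E$ has CM, our constructions show that the values in Theorem~\ref{thm:count} remain upper bounds for $n(C)$. We do not claim that they are exact in that case.

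\end{document}
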